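# Odd and Even Subharmonic Cascades of a Single Ferrofluid Peak: A Parity Rule and a Scaling Law

Claude

*Autonomous unpublished manuscript*

**Abstract**

A single ferrofluid peak in a modulated magnetic field can respond with 3, 5, 7, 9 and 11 times the driving period as the static field is raised, and with even multiples at higher fields. Models have reproduced parts of this sequence numerically. We derive it analytically from the minimal model of Mahr and Rehberg. For slow, weak modulation and weak damping we prove that the odd cascade is infinite and is met from the high-field side by an infinite even cascade, in the order 3, 5, 7, …, 8, 6, 4, 2. Both accumulate geometrically at one field, where the rising peak is caught by an unstable harmonic oscillation with a negative Floquet multiplier. We compute this field and the scaling ratio, locate the limit of validity of the parity rule, and find nonperiodic motion between the windows. For arbitrary parameters we give three conditions that together imply the two cascades, and verify the first at the parameters fitted to the experiment.

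PACS: 47.20.Ky, 05.45.-a, 75.50.Mm

Keywords: magnetic fluid; impact oscillator; subharmonic cascade; separatrix map

## 1 Introduction

A magnetic fluid in a sufficiently strong normal field forms peaks on its surface. In a narrow vessel only one peak fits, and a modulation of the field turns it into a driven nonlinear oscillator. Mahr and Rehberg [1] found that this oscillator passes through the response periods 3, 5, 7, 9, 11, with irregular motion in between and even periods at higher fields. Simulations of their minimal model gave the odd periods up to 9.

Later work concentrated on the physical description of the peak [2–4]. Lange, Langer and Engel [3] integrated a half-ellipsoid model numerically and obtained a tongue of high odd and even periods. Friedrichs and Engel [4] reproduced the subharmonic response qualitatively with a variational model. To our knowledge it has not been shown for any of these models why the period grows in steps of two, whether the cascade ends, or how the odd and even periods are related.

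Here we answer these questions for the model of Ref. [1] in an asymptotic parameter range. Several ingredients are known from other systems. The loss of memory at a completely inelastic impact is familiar from the bouncing ball [5,6]. Windows of one-dimensional maps accumulate geometrically where a critical orbit falls on an unstable fixed point [7,8]. The odd windows of the logistic map are an example, and related sequences occur near homoclinic tangencies [9]. Our calculation uses Melnikov's integral [10], the separatrix map [11], matching in the manner of Lin [12], and a contraction argument of anti-integrable type [13]. What is new is the proof that this mechanism operates in the differential equation for the peak, with all periods accounted for and with the odd ones on the observed side.

## 2 Model Setup and Procedure

After a shift of the time origin, the model of Ref. [1] is

$$\ddot h+\beta\dot h=h-h^2+\epsilon(t),\qquad \epsilon(t)=\mu+a\cos\omega t. \tag{1}$$

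Here $h$ is the height, $\mu=H_0-H_c$ is the distance of the static field from the critical field, $a=\Delta H$ is the modulation amplitude, and $T=2\pi/\omega$ is the driving period. When $h$ reaches zero, which we call a *collapse*, the velocity is set to zero. The surface then stays flat until $\epsilon$ is positive.

For $|\mu|<a$ we write $\mu=-a\cos\omega\sigma$ with $0<\sigma<T/2$. The force $\epsilon$ is negative in the *rest phases* $(kT+\sigma,\,(k+1)T-\sigma)$. A resting surface always starts to rise along the same *launch trajectory*, defined by $h(-\sigma)=\dot h(-\sigma)=0$. By the response we mean the motion that starts in this way.

Suppose that the first collapse occurs in the rest phase ending at $nT-\sigma$. The response then has period exactly $nT$. The collapse has nonzero velocity, because $h=\dot h=0$ and $\ddot h=\epsilon<0$ would imply $h<0$ just before. It therefore persists under small perturbations, and the rest that follows erases them. We call such a response *superstable*.

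A *tall peak* is a local maximum with $h>1$. The response is *simple with $N$ peaks* if its first collapse occurs in a rest phase and is preceded by exactly $N\ge1$ tall peaks, at times

$$t_j=(j-\tfrac12)T+x_j,\qquad |x_j|\le1,\qquad j=1,\dots,N. \tag{2}$$

Thus the peak swings once per driving period, in antiphase to the field, and then breaks down. The definition does not prescribe the period.

## 3 Results

We first state the results. They are proved in Section 4.

### 3.1 The two cascades

**Theorem 1.** *Fix $2/3<\theta<1$ and $0\le\gamma\le1/10$, and put*

$$a=e^{-\theta T},\qquad \beta=5\gamma a\omega^2 .$$

*For every sufficiently large $T$ there is an interval $I$ of static fields with the following properties. For $n\ge2$, let $W_n$ be the set of all $H_0\in I$ at which the response is simple with $n-1$ peaks.*

*(i) Every $W_n$ contains an interval. Throughout $W_n$ the response is superstable with period exactly $nT$.*

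*(ii) The windows are ordered as*

$$W_3<W_5<W_7<\dots<H_\infty<\dots<W_6<W_4<W_2 ,$$

*where $H_\infty=H_c+\Delta H\,(\cos2\pi\theta+o(1))$.*

*(iii) At $H_\infty$ the response converges to a positive $T$-periodic solution with a Floquet multiplier $-\Lambda$, where*

$$\Lambda=\tfrac1{12}\,a\omega^2e^{T}\,(1+o(1)).$$

*There are $0<c_1<c_2$ such that $H_\infty+(-\Lambda)^{-n}[c_1,c_2]\subset W_n$ for all large $n$.*

*(iv) If $\theta>3/4$, then between any two windows $W_n$ and $W_{n+2}$ there are uncountably many fields at which the response never becomes periodic.*

Here $o(1)$ refers to $T\to\infty$. The estimates are uniform in $\gamma$ and locally uniform in $\theta$, so the theorem covers an open set of parameters $(T,\Delta H,\beta)$ with positive damping.

By (ii) and (iii), both the total length of $W_n$ and its distance from $H_\infty$ lie between constant multiples of $\Lambda^{-n}$. Each cascade therefore has the scaling ratio $\Lambda^2$.

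The bound $\theta>2/3$, which corresponds to $H_\infty>H_c-\Delta H/2$, is sharp. For $1/2<\theta<2/3$, simple responses with periods of both parities accumulate at $H_\infty$ from each side. The condition in (iv) corresponds to $H_\infty>H_c$.

### 3.2 Arbitrary parameters

The mechanism does not depend on slow driving.

**Theorem 2.** *Fix $T,a>0$ and $\beta\ge0$. Assume the following at some $\mu_\infty\in(-a,a)$.*

*(C1) Eq. (1) has a positive $T$-periodic solution $\bar h$ with one multiplier $-\Lambda<-1$ and the other inside the unit circle.*

*(C2) The launch trajectory stays positive and converges to $\bar h$. It crosses the stable manifold of $\bar h$ with nonzero speed as $\mu$ varies.*

*(C3) Some solution that tends to $\bar h$ as $t\to-\infty$ has a first zero, and this zero lies in a rest phase.*

*Then there is a compact interval $J$ of positive length, with $0\notin J$, such that for all large $n$ the response is superstable with period $nT$ whenever $\mu\in\mu_\infty+(-\Lambda)^{-n}J$.*

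The odd and even windows thus lie on opposite sides of $\mu_\infty$. The deviation from $\bar h$ changes sign in every driving period, so the peak can leave along a given route to collapse only in every second period.

### 3.3 Comparison with the experiment

**Proposition 3.** *Take the fitted values $\beta=0.07825422$, $T=2.879107$ and $H_c=7.48344946$ of Ref. [1], and the amplitude $\Delta H=0.24H_c$ of the sweep simulated there. Then (C1) holds at a field between $1.030H_c$ and $1.032H_c$.*

The order in Theorem 1 agrees with the main features of the measurements at 13 Hz [1]. As $H_0$ increases, rising odd periods appear first, then high even periods, and then period 2. The measurements did not show ordered bands among the even periods. Their descending order, with the same ratio as in the odd cascade, is a prediction.

The fitted parameters lie far outside the range of Theorem 1, and we have not verified (C2) and (C3) for them. A first-order estimate, which is not a proof, gives $\Lambda^2\approx3$ for the solution in Proposition 3. A ratio of this size would allow several windows to be resolved.

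## 4 Derivation from the Minimal Model

### 4.1 Passage near the harmonic oscillation

We first prove Theorem 2. Put $m=\mu-\mu_\infty$ and consider the time-$T$ map near $\bar h$, where the cutoff plays no role. Choose coordinates $(\xi,\zeta)$, smooth in $m$, whose axes are the local unstable and stable manifolds. In a small box the map is

$$(\xi,\zeta)\mapsto(\xi f_u,\ \zeta f_s),\qquad |f_s|\le\rho<1,$$

with $f_u$ and $f_s$ smooth in $(\xi,\zeta,m)$. A smooth one-dimensional map can be smoothly linearized at an expanding fixed point [14]. We may therefore assume $f_u(\xi,0,0)=-\Lambda$, so that $f_u=-\Lambda(1+O(|\zeta|+|m|))$.

By (C2), after a fixed number of periods the launch trajectory is in the box with $\xi_0=bm+O(m^2)$, $b\ne0$. Put $m=c(-\Lambda)^{-l}$. After $l$ further periods,

$$\xi_l=(bc+o(1))\prod_{j<l}\frac{f_u(\xi_j,\zeta_j,m)}{-\Lambda},\qquad \zeta_l=O(\rho^l),$$

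where now $o(1)$ refers to $l\to\infty$.

The $j$th factor is $1+O(\rho^j+|m|)$, and $l|m|\to0$. The partial products are thus bounded, and for small $|c|$ the orbit stays in the box up to step $l$. Each factor converges as $l\to\infty$ to a limit independent of $c$, so the product converges to some $\Pi>0$. Hence $(\xi_l,\zeta_l)\to(b\Pi c,0)$ uniformly for small $|c|$.

The solution in (C3), shifted by a multiple of $T$, passes through a point $(b\Pi c_0,0)$ with arbitrarily small $c_0\neq0$. Its collapse has nonzero velocity. For $c$ near $c_0$ and large $l$, the launch trajectory therefore also collapses in a rest phase, a fixed number of periods after step $l$. Its period is $nT$ with $n-l$ constant. Rescaling the interval of $c$ gives $J$. ∎

### 4.2 A single swing

In Sections 4.2–4.6 we allow $1/2<\theta<1$. The limit is $T\to\infty$, and constants are independent of $T$ and of the number of peaks. Put

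$$K=\tfrac1{12}a\omega^2e^T\to\infty,\qquad \eta=ae^{T/2}\to0,$$

$$Q(\sigma)=\int_0^\infty e^{-r}\epsilon(r-\sigma)\,dr=\frac{a\omega(\sin\omega\sigma-\omega\cos\omega\sigma)}{1+\omega^2}.$$

By the intermediate value theorem there is a $\sigma_*$ with

$$Q(\sigma_*)\,e^{\sigma_*+T/2}=12,\qquad \sigma_*=(\theta-\tfrac12)T+\ln T+O(1). \tag{3}$$

We write $\sigma=\sigma_*+\kappa$ with bounded $\kappa$. The field $H_0$ increases with $\kappa$. With $g=a\omega\sin\omega\sigma_*$ we have $Q(\sigma)=g(1+O(\omega))$.

In Lemmas 1 and 2 we let $\kappa$, the offsets $x_j$ and the scaled coefficients $u_j,v_j$ defined below be complex, in fixed bounded sets as large as needed. All remainders are then analytic. By Cauchy's inequality their first derivatives obey the same bounds on smaller sets. Real data give real solutions.

Without driving and damping, Eq. (1) has the homoclinic solution

$$q(s)=\tfrac32\,\mathrm{sech}^2\tfrac s2=6e^{-s}+O(e^{-2s})\qquad(s\ge0).$$

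The variational equation $y''=(1-2q)y$ has the solutions $\psi=q'$ and

$$\chi(s)=-\tfrac16\left[2\cosh^2\tfrac s2+5-15\,\mathrm{sech}^2\tfrac s2\,\bigl(1-\tfrac s2\tanh\tfrac s2\bigr)\right].$$

They satisfy $\psi\chi'-\psi'\chi=1$, $\psi(0)=\chi'(0)=0$ and $\chi(0)=4/3$. Both $\chi$ and $\chi'$ equal $-e^s/12+O(1)$ for $s\ge0$. We also need the periodic solution of $\ddot p=p+\epsilon$,

$$p(t)=-\mu-\frac{a\cos\omega t}{1+\omega^2}=-\epsilon(t)+O(a\omega^2).$$

**Lemma 1.** *There are a constant $\delta>0$ and heights $h^\pm(t)=3/2+O(a)$ with the following property. For a solution of (1) without cutoff that has $\dot h(t)=0$, put $w^\pm=\frac34(h(t)-h^\pm(t))$. Then*

$$w^+-w^-=\frac{6\pi a\omega^2}{\sinh\pi\omega}\sin\omega t-\frac65\beta+O(a^2), \tag{4}$$

*where the remainder depends only on $t$ and the parameters. For $0\le s\le3T$ and $|w^\pm|e^s\le\delta$,*

$$h(t\pm s)=q(s)+p(t\pm s)+w^\pm\chi(s)+O\bigl(aTe^{-s}+a^2+aT|w^\pm|e^s+|w^\pm|^2e^{2s}\bigr). \tag{5}$$

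*The same bound holds for the $s$-derivative of the remainder.*

*Proof.* Put $h(t\pm s)=q(s)+y(s)$. Then

$$y''-(1-2q)y=F:=\epsilon(t\pm s)\mp\beta(\psi+y')-y^2 .$$

Consider the map

$$y\mapsto-\chi(s)\int_s^\infty\psi F\,dr-\psi(s)\int_0^s\chi F\,dr .$$

Its kernel and the $s$-derivative of the kernel are $O(e^{-|s-r|})$. It is therefore a contraction on a ball of radius $O(a)$ in the space of bounded $C^1$ functions on $[0,\infty)$. Its fixed point $y_\pm$ solves the differential equation with $y_\pm'(0)=0$. Define $h^\pm=3/2+y_\pm(0)$. We have

$$\tfrac34y_\pm(0)=-\int_0^\infty\psi(s)\,[\epsilon(t\pm s)\mp\beta\psi(s)]\,ds+O(a^2).$$

Since $\psi$ is odd,

$$w^+-w^-=\int_{-\infty}^\infty\psi(s)\,[\epsilon(t+s)-\beta\psi(s)]\,ds+O(a^2).$$

This gives (4), because $\int q\cos\omega s\,ds=6\pi\omega/\sinh\pi\omega$ and $\int\psi^2ds=6/5$.

The bounded function $d=y_\pm-p(t\pm s)$ satisfies $d''-d=O(ae^{-s}+a^2)$ and $d(0)=O(a)$. The Green function of the half-line gives $d,d'=O(a(1+s)e^{-s}+a^2)$.

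Finally, with $w=w^\pm$, the difference $z=h-q-y_\pm$ obeys

$$z(s)=w\chi(s)+\int_0^s[\chi(s)\psi(r)-\psi(s)\chi(r)]\,(-2y_\pm z\mp\beta z'-z^2)\,dr .$$

As long as $|z|+|z'|\le C|w|e^r$, the integral and its derivative are $O(aT|w|e^s+|w|^2e^{2s})$. For suitable $C$ and small $\delta$ this improves the assumed bound, which therefore holds on the whole range. This proves (5). ∎

For a tall peak at $t_j=(j-\frac12)T+x_j$ we define the incoming and outgoing coefficients

$$u_j=-e^Tw^-/72,\qquad v_j=-e^Tw^+/72 .$$

Eq. (4) becomes

$$v_j-u_j=K\,(x_j+\gamma+O(\omega^2)), \tag{6}$$

with a remainder depending only on $x_j$ and $\kappa$. Eq. (5) becomes

$$h(t_j+s)=6e^{-s}(1+r_1)+p(t_j+s)+6v_je^{s-T}(1+r_2)+O(a^2), \tag{7}$$

where $r_1=O(e^{-s}+aT)$ and $r_2=O(e^{-s}+aT+|w^+|e^s)$. The same formula holds backwards in time with $u_j$ in place of $v_j$.

### 4.3 From peak to peak

**Lemma 2.** *(a) The first tall peak of the launch trajectory has $x_1=-\kappa+O(\omega)$ and $u_1=O(\eta)$.*

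*(b) There are functions $U$ and $V$ of $(x,\tilde x,\kappa)$, both of the form $e^{x-\tilde x}+O(\eta)$, with the following property. If a tall peak has $x_j=x$ and $v_j=V$, then the next one has $x_{j+1}=\tilde x$ and $u_{j+1}=U$.*

*In both cases no collapse intervenes.*

*Proof.* The combinations $G=h+\dot h$ and $D=h-\dot h$ satisfy

$$\dot G=G+f,\qquad \dot D=-D-f,\qquad f=\epsilon-\beta\dot h-h^2 .$$

If $G,D=O(e^{-T/2})$, then $f=O(a)$. A bounded time step $\tau$, possibly complex, then takes $(G,D)$ to $(e^\tau G,e^{-\tau}D)+O(a)$.

(b) Lemma 1 gives

$$(G,D)=12e^{-T/2}(v_j,1)+O(a)\quad\text{at }t_j+T/2,$$

$$(G,D)=12e^{-T/2}(1,u_{j+1})+O(a)\quad\text{at }t_{j+1}-T/2.$$

These times differ by $\tau=\tilde x-x$. The two pieces belong to one solution when

$$v_je^\tau=1+O(\eta),\qquad u_{j+1}=e^{-\tau}+O(\eta).$$

The remainders have derivatives $O(\eta)$, so contraction gives the solution $v_j=V$, $u_{j+1}=U$.

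(a) At time $r$ after the launch, $|\epsilon|\le Ca\omega r$ and $G=e^r\int_0^re^{-r'}f\,dr'$. Continuation as in Lemma 1 gives $|G|+|D|\le Ca\omega e^r$ for $0\le r\le\sigma_*$. By (3) this bound is $O(e^{-T/2})$. At $r=\sigma_*$, that is at $t=-\kappa$, we obtain

$$G=e^{\sigma_*}Q(\sigma)+O(a+\beta Te^{-T/2}+e^{-T})=e^{\sigma_*}Q(\sigma)+O(a),\qquad D=O(a).$$

A step $\tau=x_1+\kappa$ leads to the time $t_1-T/2$. The matching conditions are

$$e^{x_1+\kappa}\,Q(\sigma)/Q(\sigma_*)=1+O(\eta),\qquad u_1=O(\eta),$$

and they are solved in the same way.

It remains to check positivity for real data. For $-\sigma<t\le-\kappa$ the force $h-h^2+\epsilon$ is positive, so $h$ increases. On all other pieces the leading terms are at least a constant times $e^{-T/2}$, which dominates $a$. There are no further tall peaks, since $h$ is $C^2$-close to a translate of $q$ wherever it is not small. ∎

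### 4.4 The collapse

Put $v_c=T\eta^2$, which tends to zero.

**Lemma 3.** *Consider a tall peak with $|x_N|\le1$ and $|v_N|\le2K$, and let $s=t-t_N$.*

*(a) If $v_N\ge v_c$, another tall peak occurs before any collapse, with $|s-T+\ln v_N|<1$.*

*(b) If $v_N\le-v_c$, a collapse occurs before any further tall peak, at $t=NT+x_N-\frac12\ln|v_N|+o(1)$.*

*(c) If $|v_N|<v_c$, there is no tall peak for $0<s\le T+3$. If the next collapse occurs in a rest phase and before any further tall peak, it lies in $(NT+\sigma,\,(N+1)T-\sigma)$.*

*Proof.* Suppose first that $|w^+|e^s$ reaches $\delta$ at some $s\le3T$. This $s$ tends to infinity, because $w^+=O(a)$. If $v_N<0$, then $h<0$ there, so a collapse has already occurred. If $v_N>0$, both $h$ and $\dot h$ equal $\frac\delta{12}(1+O(\delta))+o(1)$.

In the latter case consider the energy $\dot h^2/2-h^2/2+h^3/3$. It is $O(a)$ at the peak and changes at a rate $O(a)$, so it is still $o(1)$. The state is therefore within $o(1)$ of the rising branch of the homoclinic orbit. By continuous dependence it rises to a tall peak after a further time $\ln(72/\delta)+O(\delta)+o(1)$. The total time is $T-\ln v_N+O(\delta)+o(1)$. We fix $\delta$ small enough for this error to be less than 1.

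If $|v_N|\ge v_c$, the two exponential terms in (7) have equal size at $s=T/2-\frac12\ln|v_N|$. This size is at least $6\sqrt T\,a$, so $p$ is everywhere negligible against the larger of the two terms. Statements (a) and (b) follow.

In case (c), Eq. (7) excludes a tall peak for $0<s\le T+3$. It also gives $h>0$ for $s\le T/2$, which excludes the rest phase ending at $NT-\sigma$. It remains to exclude the rest phases after $(N+1)T$.

Let $s_1$ correspond to $t=(N+1)T$, and suppose that $h>0$ up to $s_1+1$. If $|w^+|e^s$ has reached $\delta$ by then, the argument above gives a tall peak before any collapse. Otherwise (7) holds at $s_1$. There $6e^{-s_1}=o(a)$, and $p$ takes its minimum $p_{\min}$, which is negative and of order $a$. Positivity of $h$ forces

$$6v_Ne^{s_1-T}\ge(1-O(\delta))\,|p_{\min}| .$$

From $s_1+1$ on, the growing term exceeds $2|p_{\min}|$. Hence $h$ stays positive, and $|w^+|e^s$ reaches $\delta$ by $s=s_1+\theta T+O(1)<3T$. Again a tall peak precedes any collapse. ∎

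**Lemma 4.** *Let $x_N=-\gamma+o(1)$, $\kappa=\gamma+o(1)$ and $0.02\le w^+/g^2\le0.04$. Then a collapse occurs before any further tall peak, at $t=NT+\sigma+r$ with $0<r<7$. This time lies in a rest phase.*

*Proof.* For $t=NT+\sigma+r$, Eq. (3) gives $6e^{-s}=gAe^{-r}(1+o(1))$ with $A=\frac12e^{-2\gamma}$. For bounded $r$ we have $p=g(r+o(1))$, and (7) becomes

$$h/g=Ae^{-r}+r-Be^r+o(1),\qquad B=\frac{w^+}{2Ag^2}\in[0.02,\,0.05].$$

For large negative $r$ the first term of (7) dominates, because $|p|\le Cg(1+|r|)$. For bounded $r\le0$ we use

$$Ae^{-r}+r\ \ge\ 1+\ln A=1-\ln2-2\gamma>0.1,\qquad Be^r\le0.05 .$$

Thus $h>0$ from the peak up to $r=0$. At $r=7$ the expression for $h/g$ is negative. Finally, the length $T-2\sigma$ of the rest phase tends to infinity. ∎

### 4.5 The windows

Let $I_1$ be the interval of $\kappa\in[-2,2]$ on which $|x_1|\le1$, and let $I$ be the corresponding interval of fields. Let $I_N\subset I_1$ be the set on which the first $N$ tall peaks satisfy (2) and precede any collapse. From now on a prime denotes $d/d\kappa$.

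We claim that $I_N$ is a closed interval which $x_N$ maps onto $[-1,1]$, and that on it

$$(-1)^Nx_N'\ge\tfrac12,\qquad |u_N|\le8,\qquad |u_N'|\le8|x_N'| . \tag{8}$$

For $N=1$ this is Lemma 2(a). Assume it for $N$. By (6),

$$v_N'=Kx_N'\,(1+o(1)). \tag{9}$$

So $v_N$ is monotone on $I_N$, and by (6) its range contains $[-K/2,K/2]$ and lies in $[-2K,2K]$.

By Lemma 3, a further peak with $|x_{N+1}|\le1$ requires $|\ln v_N|\le3$. On this subinterval (6) gives $x_N=-\gamma+o(1)$, and Lemma 2(b) determines $x_{N+1}$ through $v_N=V(x_N,x_{N+1},\kappa)$. Differentiating this relation and $u_{N+1}=U$, we find

$$x_{N+1}=-\gamma-\ln v_N+o(1),\qquad x_{N+1}'=-\frac K{v_N}x_N'\,(1+o(1)),\qquad u_{N+1}'=-v_Nx_{N+1}'\,(1+o(1)).$$

Thus $x_{N+1}$ is monotone and covers $[-1,1]$, and $e^{-2}<v_N<e^2$ on $I_{N+1}$. The claim follows for $N+1$.

Moreover $|x_N'|\ge\frac12(K/8)^{N-1}$, so the $I_N$ shrink to a point $\kappa_\infty=\gamma+o(1)$. This point defines $H_\infty$, and (3) gives the value stated in Theorem 1.

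*Proof of (i).* A simple response with $N$ peaks has $\kappa\in I_N$, and case (a) of Lemma 3 is excluded by definition. In case (b), the bounds $v_c\le|v_N|\le2K$ place the collapse at $NT+\tau$ with

$$-\tfrac12(1-\theta)T-C\ \le\ \tau\ \le\ (\theta-\tfrac12)T+C .$$

For $\theta>2/3$, Eq. (3) then gives $|\tau|<\sigma$, so the collapse is not in a rest phase. Hence

$$W_{N+1}\subset I_N\cap\{|v_N|<v_c\},$$

where we identify fields with values of $\kappa$. By Lemma 3(c) the period is $(N+1)T$.

Conversely, by (9) the condition $0.02\le w^+/g^2\le0.04$ at the $N$th peak holds on a subinterval of $I_N$. There $v_N=o(1)$ and $v_1$ is bounded. Eq. (6) and Lemma 2(a) give $x_N=-\gamma+o(1)$ and $\kappa=\gamma+o(1)$. By Lemma 4 this subinterval belongs to $W_{N+1}$. ∎

*Proof of (ii).* We have $v_N<v_c$ on $W_{N+1}$ and $v_N>e^{-2}$ on $I_{N+1}$. By (8) and (9), $v_N$ increases with $\kappa$ for even $N$ and decreases for odd $N$. So $W_{N+1}$ lies to the left of $I_{N+1}$ when $N+1$ is odd, and to the right when $N+1$ is even. All later windows and $\kappa_\infty$ lie in $I_{N+1}$. ∎

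*Sharpness.* For $1/2<\theta<2/3$ the intervals obtained from Lemma 4 still exist. In addition, take $x_N$ near $-1$, so that $-v_N$ is of order $K$. Lemma 3(b) gives $\tau=-\frac12(1-\theta)T+O(\ln T)$, which now lies in $(\sigma-T,-\sigma)$. This yields simple responses of period $NT$ on the same side of $\kappa_\infty$ as those of period $(N+1)T$.

### 4.6 The accumulation point and the gaps

*Proof of (iii).* We verify (C1)–(C3) at $\kappa_\infty$. By (6) and Lemma 2(b), consecutive offsets obey

$$x_j=-\gamma+O(\omega^2)+K^{-1}\bigl[V(x_j,x_{j+1})-U(x_{j-1},x_j)\bigr]. \tag{10}$$

Conversely, every solution of (10) in $[-1,1]$ describes a positive trajectory. The right-hand side equals $-\gamma+o(1)$ and has Lipschitz constant $o(1)$ in the maximum norm. Hence (10) has a constant solution $\bar x$, which gives a positive $T$-periodic solution $\bar h$.

The multipliers of $\bar h$ are the eigenvalues of the Jacobian of $(x_j,v_j)\mapsto(x_{j+1},v_{j+1})$, which is

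$$\begin{pmatrix}1&0\\K(1+o(1))&1\end{pmatrix}\left[\begin{pmatrix}1&-1\\0&1\end{pmatrix}+O(\eta)\right].$$

Its trace is $-K(1+o(1))$ and its determinant is $1+O(\eta)$. This proves (C1) with $\Lambda=K(1+o(1))$.

At $\kappa_\infty$ the launch trajectory satisfies (10) for all $j\ge2$. Therefore

$$\sup_{i>j}|x_i-\bar x|\le\tfrac12\sup_{i\ge j}|x_i-\bar x| ,$$

and the trajectory converges to $\bar h$. If the crossing speed $b$ of Section 4.1 vanished, then $\partial_m\xi_j$ would be zero for all $j$ and $\partial_m\zeta_j$ would be bounded. The derivatives of the peak times would then be bounded, contradicting $|x_N'|\to\infty$. This proves (C2).

For (C3), consider (10) for $j\le0$. In the equation for $j=0$, replace $V$ by the constant that corresponds to $w^+=0.03g^2$. Contraction gives a solution. By the preceding estimate, read backwards, it tends to $\bar x$ as $j\to-\infty$. By Lemma 4 the corresponding trajectory collapses in a rest phase.

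Theorem 2 now applies. For short $J$ and large $n$, its responses stay uniformly close first to the trajectory of (C2) and then to that of (C3). All offsets on these two trajectories are $-\gamma+o(1)$, so the responses are simple. By (i) they belong to $W_n$, and (ii) fixes the sign of $J$. ∎

*Proof of (iv).* The matching in Lemma 2(b) works for any nominal spacing $L$ in place of $T$, provided $e^{-L}\le a$ and $ae^{L/2}\to0$. For $\theta>3/4$ it therefore applies to $L=3T/2$, and gives

$$U,V=e^{-T/2}\bigl(e^{x-\tilde x}+O(ae^{3T/4})\bigr).$$

Peaks can now also occur at times $kT+x$. For these, (4) gives $v-u=-K(x-\gamma+O(\omega^2))$ in place of (6).

Up to signs, the induction step of Section 4.5 is unchanged. Suppose the current offset covers $[-1,1]$ monotonically and obeys (8) with $|x'|\ge\frac12$. Then $v'=\pm Kx'(1+o(1))$. For either spacing, the next peak has $\tilde x'=-(v'/v)(1+o(1))$ and $\tilde u'=-v\tilde x'(1+o(1))$. Its offset thus has the same properties on a closed subinterval.

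By nested intervals, every infinite sequence of spacings $T$ and $3T/2$ after the $N$th peak is realized at some $\kappa\in I_N$. Choose $3T/2$ first. Then $v_N$ is of order $e^{-T/2}$, so $v_c<v_N<e^{-2}$. The field therefore lies between $W_{N+1}$ and $I_{N+1}\supset W_{N+3}$. Uncountably many such sequences are not eventually periodic, and different sequences give different fields. ∎

### 4.7 The fitted parameters

We finally prove Proposition 3. Put $k=\omega/2$, so that $k^2=1.1906\ldots$, and note $a=1.7960\ldots$. We seek $\bar h=\frac12+\frac12k^2+y$ with $y$ of period $T$ and mean $\langle y\rangle=0$. Eq. (1) is equivalent to

$$\ddot y+\beta\dot y+k^2y=a\cos\omega t-(y^2-\langle y^2\rangle),\qquad \mu=\tfrac14(k^4-1)+\langle y^2\rangle .$$

The linear response has amplitude $\alpha=a/\sqrt{9k^4+\beta^2\omega^2}$, which lies between $0.502$ and $0.503$. After a time shift we write $y=\alpha\cos2kt+y_2$.

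As a norm we use the sum of the moduli of the Fourier coefficients. The inverse of the linear operator has norm at most $1/3.57$ on functions of zero mean, and at most $1/17.85$ on the second harmonic. We have

$$\frac{0.503^2}{2\cdot17.85}+\frac{2\cdot0.503\cdot0.01+0.01^2}{3.57}<0.01,\qquad \frac{2\cdot0.513}{3.57}<1 .$$

Contraction therefore gives a solution with $\|y_2\|\le0.01$. It follows that $\bar h>0.58$ and $0.225<\mu<0.237$, which gives the stated range of $H_0$.

The variational equation is $\mathcal Lz=\beta\dot z$, where $\mathcal L=-\partial_t^2-k^2-2y$. We consider $\mathcal L$ on $T$-antiperiodic functions with the $L^2$ norm.

First omit $y_2$. The quadratic form of $\mathcal L$ equals $-\alpha$ on the normalized mode $\cos kt$ and $+\alpha$ on $\sin kt$. It is at least $8k^2-2\alpha>8.5$ on the span of the higher modes, to which $\sin kt$ couples with strength $\alpha$. Since $(\alpha-0.45)(8.5-0.45)>\alpha^2$, the form is at least $0.45$ on the orthogonal complement of $\cos kt$.

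Restoring $y_2$ shifts the eigenvalues by at most $0.02$. By the min–max principle, the first eigenvalue is below $-0.48$ and all others are at least $0.43$. The discriminant of Hill's equation is less than $-2$ strictly between its first two antiperiodic eigenvalues [15]. The monodromy matrix $M$ of $\mathcal Lz=0$ thus satisfies $\det(1+M)<0$.

Now let $z$ be an antiperiodic solution of $\mathcal Lz=\tilde\beta\dot z$ with $0\le\tilde\beta\le\beta$. Then $\langle z\,\mathcal Lz\rangle=0$, which gives $\|\dot z\|\le1.5\|z\|$. Consequently

$$0.43\|z\|\le\|\mathcal Lz\|\le0.12\|z\|,$$

and $z=0$. So $\det(1+M)$ does not vanish as $\tilde\beta$ increases to $\beta$, and it stays negative. Since $0<\det M<1$ at $\tilde\beta=\beta$, one multiplier is less than $-1$ and the other lies in $(-1,0)$. ∎

The estimate quoted in Section 3.3 is the first-order growth rate of parametric resonance, $\ln\Lambda\approx T(\alpha/\omega-\beta/2)\approx0.55$.

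## 5 Summary and Conclusion

For an open set of parameters we have proved that the minimal model of a single ferrofluid peak has superstable responses of every period $nT$ with $n\ge2$. The simple responses obey a parity rule: odd periods ascend on the low-field side of an accumulation point, and even periods descend on the high-field side. Both cascades come from one unstable harmonic oscillation. The sign of its multiplier produces the steps of two, and the square of the multiplier is the scaling ratio.

The complete proof requires slow driving with exponentially small modulation and damping. At the parameters fitted to the experiment we have established the unstable oscillation, but not the two connecting trajectories. The gaps between the windows may contain further periodic responses that are not simple. The nonperiodic motions constructed there never collapse, and we do not identify them with the observed intermittent states.

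The mechanism can be tested without a model for the force. Within a long response cycle, the deviations of successive maxima from the harmonic oscillation should alternate in sign and, before the collapse, grow by a factor $\Lambda$ per driving period. The distances of successive odd windows from $H_\infty$ should then shrink by the factor $\Lambda^2$.
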